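\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}

\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}

\begin{document}

\title{Generating symmetric groups with prescribed cycle types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is classical that permutations of $n$ points can generate a transitive group only if their indices add up to at least $n-1$. We determine which cycle types occur in a generating set of the alternating or symmetric group. For $n\ge13$, we prove that the classical inequality is the only restriction, apart from four explicit families. When equality holds, the permutations describe the monodromy of a complex polynomial, and we give the answer in every degree. This completes M\"uller's classification of the ramification types of indecomposable polynomials.
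\end{abstract}

\maketitle

\section{Introduction}

\noindent
The cycle type of a permutation of $n$ points is a partition $\lambda$ of $n$. We write $\ell(\lambda)$ for its number of parts, and call $v(\lambda)=n-\ell(\lambda)$ its \emph{index}. A \emph{datum} of degree $n$ is an unordered list $\Lambda=(\lambda_1,\dots,\lambda_r)$ of $r\ge2$ partitions of $n$, each of positive index. A \emph{realization} of $\Lambda$ is a list of permutations $x_1,\dots,x_r\in S_n$ with these cycle types. No condition is placed on their product. The realization is \emph{full} if it generates a group containing $A_n$; this group is $A_n$ if all the indices are even, and $S_n$ otherwise. For example,
\[
x_1=(1\;2)(3\;4),\qquad x_2=(2\;3\;5)
\]
generate $A_5$, so they form a full realization of the datum $(2^2,1),\,(3,1^2)$. Exponents denote repeated parts.

We ask which data have a full realization. A permutation of index $v$ is a product of $v$ transpositions, and fewer than $n-1$ transpositions cannot generate a transitive group. So the \emph{excess}
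\[
e(\Lambda)=v(\lambda_1)+\dots+v(\lambda_r)-(n-1)
\]
must be nonnegative. Our main result says that very little else can go wrong. Call a partition \emph{divisible} if its parts have a common divisor greater than $1$.

\begin{thm}\label{thm:main}
A datum $\Lambda$ of degree $n\ge13$ has a full realization if and only if $e(\Lambda)\ge0$ and none of the following holds.
\begin{itemize}
\item[(i)] $e(\Lambda)=0$, and one of the partitions is divisible.
\item[(ii)] $r=2$, and no part of either partition exceeds $2$.
\item[(iii)] $\Lambda$ is $(2^{n/2}),\,(4,2^{n/2-2})$.
\item[(iv)] $\Lambda$ is $(2^{n/2}),\,(2^{n/2}),\,(2,1^{n-2})$.
\end{itemize}
\end{thm}

\noindent
To prove Theorem \ref{thm:main}, we reduce to $r=2$ and encode a realization by a bipartite graph on a surface. We draw the graph so that it cannot be a branched cover of a smaller one, which makes the group primitive. Known results on primitive groups, which rest on the classification of finite simple groups, then finish the argument. The exceptions have two sources.

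\smallskip
\noindent{\bf Data that force a decomposition.}
A datum of excess zero is called a \emph{passport}. Its transitive realizations are the monodromy generators of the polynomials of degree $n$ that have $r$ finite critical values, with local degrees $\lambda_i$ over the $i$th one. If every part of $\lambda_i$ is a multiple of $g>1$, then such a polynomial is a constant plus the $g$th power of a nonlinear polynomial. Its monodromy group is therefore imprimitive. This explains (i).

\smallskip
\noindent{\bf Data that are nearly dihedral.}
Two involutions generate a dihedral group, which explains (ii). The data in (iii) and (iv) differ from a pair of fixed-point-free involutions by one transposition. We will see in Section \ref{sec:class} that every transitive realization of them preserves a partition into two halves or commutes with an involution.

\smallskip
Taking all the partitions equal gives an exact formula for the number of conjugates needed to generate.

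\begin{cor}\label{cor:conj}
Let $n\ge13$, and let $x\in S_n$ have index $v>0$. The least number of $S_n$-conjugates of $x$ that generate a group containing $A_n$ is $\max\{3,\lceil (n-1)/v\rceil\}$ if $x$ is an involution, and $\max\{2,\lceil (n-1)/v\rceil\}$ otherwise.
\end{cor}

Small degrees have further exceptions. We find all of those with excess zero below, but we do not settle the following finite problem.

\begin{quest}
Which data of degree at most $12$ and positive excess have no full realization?
\end{quest}

\noindent{\bf Polynomials.}
Every passport is the passport of some polynomial \cite{Thom,EKS}. A polynomial is \emph{indecomposable} if it is not a composition of two polynomials of smaller degree; equivalently, its monodromy group is primitive. The \emph{Chebyshev passport} is the one with $r=2$ and no part exceeding $2$. Up to affine changes of variable, it belongs only to the Chebyshev polynomial, whose monodromy group is dihedral. M\"uller determined the monodromy groups of indecomposable polynomials.

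\begin{thm*}[M\"uller \cite{Mu}]
Let $P$ be an indecomposable polynomial of degree $n$ with at least two finite critical values, and suppose that its monodromy group does not contain $A_n$. Then either $P$ has the Chebyshev passport, or its group and passport appear in Table \ref{tab:muller}. Every entry of the table occurs.
\end{thm*}

\begin{table}[ht]
\small
\[
\begin{array}{r|l|ll}
n&\text{group}&\text{passport}&\\ \hline
6&\PGL_2(5)&(4,1^2),\ (2^2,1^2)&*\\
7&\PGL_3(2)&(3^2,1),\ (2^2,1^3)&*\\
 &&(4,2,1),\ (2^2,1^3)&\\
 &&(2^2,1^3),\ (2^2,1^3),\ (2^2,1^3)&\\
8&\PGL_2(7)&(3^2,1^2),\ (2^3,1^2)&*\\
9&\PGaL_2(8)&(3^2,1^3),\ (2^4,1)&*\\
 &&(3^2,1^3),\ (3^2,1^3)&*\\
10&\PGaL_2(9)&(4^2,1^2),\ (2^3,1^4)&\\
11&\PSL_2(11)&(3^3,1^2),\ (2^4,1^3)&\\
11&M_{11}&(4^2,1^3),\ (2^4,1^3)&\\
13&\PGL_3(3)&(3^4,1),\ (2^4,1^5)&\\
 &&(4^2,2^2,1),\ (2^4,1^5)&\\
 &&(6,3,2,1^2),\ (2^4,1^5)&\\
 &&(2^4,1^5),\ (2^4,1^5),\ (2^4,1^5)&\\
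15&\PGL_4(2)&(4^2,2^2,1^3),\ (2^6,1^3)&\\
 &&(4^3,2,1),\ (2^4,1^7)&\\
 &&(6,3^2,2,1),\ (2^4,1^7)&\\
 &&(2^6,1^3),\ (2^4,1^7),\ (2^4,1^7)&\\
21&\PGaL_3(4)&(4^4,2,1^3),\ (2^7,1^7)&\\
23&M_{23}&(4^4,2^2,1^3),\ (2^8,1^7)&\\
31&\PGL_5(2)&(4^4,2^6,1^3),\ (2^{12},1^7)&
\end{array}
\]
\caption{M\"uller's list. The cycle types are determined by the orders of the generators and the condition $e=0$; see also \cite{AKS,JZ}.}
\label{tab:muller}
\end{table}

M\"uller's theorem leaves open which passports occur with the groups $A_n$ and $S_n$. The next two theorems answer this in all degrees. We prove them in Sections \ref{sec:indec} and \ref{sec:poly}.

\begin{thm}\label{thm:indec}
A passport belongs to an indecomposable polynomial if and only if none of its partitions is divisible and it is not the Chebyshev passport of a composite degree.
\end{thm}

\begin{thm}\label{thm:poly}
A passport of degree $n$ belongs to a polynomial with monodromy group $A_n$ or $S_n$ if and only if none of the following holds.
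\begin{itemize}
\item[(i)] One of its partitions is divisible.
\item[(ii)] It is the Chebyshev passport, and $n\ge4$.
\item[(iii)] It is one of the five passports marked $*$ in Table \ref{tab:muller}.
\end{itemize}
\end{thm}

\noindent{\bf Products with few cycles.}
For positive excess we use three more known results. The second is extracted from the complete solution of the Hurwitz existence problem with a partition of length two. Its genus zero case is due to Pakovich \cite{Pa}.

\begin{thm*}[Edmonds--Kulkarni--Stong {\cite[Section 4]{EKS}}; see also \cite{Boc}]
Let $\alpha,\beta$ be partitions of $n$ such that $v(\alpha)+v(\beta)-(n-1)$ is even and nonnegative. Then there are permutations of types $\alpha$ and $\beta$ whose product is an $n$-cycle.
\end{thm*}

\begin{thm*}[Baroni--Petronio \cite{BP}]
Let $(\alpha,\beta)$ be a datum of degree $n\ge13$ whose excess is odd and positive, other than $(2^{n/2}),\,(2^{n/2})$. Let $0<a<n$ be prime to $n$, with $|n-2a|\ne2$. Then $(\alpha,\beta)$ has a transitive realization whose product has type $(a,n-a)$.
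\end{thm*}

\begin{thm*}[Jones \cite{Jo}]
A primitive subgroup of $S_n$ that contains a nontrivial cycle with at least three fixed points contains $A_n$.
\end{thm*}

These make the case of odd excess short. For positive even excess the product cannot have two cycles, and we construct a primitive realization whose product has type $(n-3,2,1)$. This is done in Sections \ref{sec:complete} and \ref{sec:pairs}. The pieces are assembled in Section \ref{sec:class}.

\smallskip
\noindent{\bf Notes and references.}
The study of the orders of two generators of $A_n$ and $S_n$ goes back to Miller \cite{Mi}. Eberhard and Garzoni \cite{EG} prove that random elements of two classes are likely to generate at least $A_n$, provided that they have few fixed points and few $2$-cycles. Theorem \ref{thm:main} concerns existence, and it holds all the way to the threshold for transitivity, where the permutations may have many fixed points. Upper bounds for the number in Corollary \ref{cor:conj} were given by Guralnick and Saxl \cite{GS}. The corresponding question for topological generation of simple algebraic groups is studied by Burness, Gerhardt and Guralnick \cite{BGG}. Bedoya and Gon\c calves \cite{BG} realize branch data by indecomposable coverings when the target surface has nonpositive Euler characteristic; Theorem \ref{thm:indec} is an analogue for polynomials.

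Two of our tools have antecedents. Our combs are chains of polygons with further polygons attached, as in the construction of Floyd, Kim, Koch, Parry and Saenz \cite[Section 5]{FKKPS}. Adding two adjacent edges without changing the number of faces is the method of Xuong \cite{Xu}.

\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Maps.}
We refer to \cite{LZ} for this material. A \emph{map} is a connected graph with black and white vertices, in which every edge joins vertices of different colors, together with a cyclic order of the edges at each vertex. It is embedded in a closed oriented surface so that its faces are disks. Rotation about the black and the white vertices defines permutations $x$ and $y$ of the edges, and every transitive pair arises in this way. The cycle types of $x$ and $y$ are the lists of black and white degrees, and they form the \emph{type} of the map. A face with $2k$ sides corresponds to a $k$-cycle of $xy$. The excess of a map is the number of edges minus the number of vertices plus one, and it equals the excess of its type. A vertex is a \emph{leaf} if it has degree one, and is \emph{inner} otherwise.

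\smallskip
\noindent{\bf Quotients.}
Suppose that $\langle x,y\rangle$ preserves a system of blocks of size $b$. The action on the blocks defines a map $M'$. The original map $M$ is a $b$-sheeted cover of $M'$, branched only over vertices and centers of faces. If $M$ is a tree, then so is $M'$, and the cover is a polynomial $B$ of degree $b$ with $M=B^{-1}(M')$ whose finite critical values are vertices of $M'$.

\smallskip
\noindent{\bf Merging two partitions.}
Suppose that permutations of types $\alpha$ and $\beta$ have a product of type $\gamma$. Let $\Lambda'$ be obtained from $\Lambda$ by replacing $\alpha,\beta$ with $\gamma$. Then each realization of $\Lambda'$ gives a realization of $\Lambda$ whose group is at least as large.

\begin{lemma}\label{lem:merge}
Let $\alpha,\beta$ be partitions of $n$ of positive index. There are permutations of these types whose product has a type $\gamma$ with the following properties.
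\begin{itemize}
\item[(a)] If $v(\alpha)+v(\beta)\le n-2$, then $v(\gamma)=v(\alpha)+v(\beta)$ and $\gamma$ has a part greater than $2$. If, in addition, $\alpha$ and $\beta$ both have a part $1$, then so does $\gamma$.
\item[(b)] If $v(\alpha)+v(\beta)\ge n-1$, then $\gamma$ has at most two parts.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Regard the parts of $\alpha$ and $\beta$ as black and white vertices. We may assume that there are $t$ inner white vertices and at least $t$ inner black ones. Join the inner white vertices into a path using $t-1$ inner black vertices. Attach further inner black vertices to the unused edges at the white vertices until one or the other runs out, and finish with leaves. The resulting tree has at least three edges.

If the inner black vertices ran out, the tree has $v(\alpha)+v(\beta)+1<n$ edges, and we add isolated edges to reach $n$. Otherwise the tree has no black leaf, and we add a disjoint star for each unused part of $\alpha$. In both cases we obtain a forest of type $(\alpha,\beta)$. Each of its $\ell(\alpha)+\ell(\beta)-n$ components gives one cycle of the product, and the isolated edges give its fixed points. This proves (a).

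(b) If $v(\alpha)+v(\beta)\equiv n-1\pmod 2$, apply the Edmonds--Kulkarni--Stong theorem. Otherwise split a part of $\alpha$ in two, apply the theorem, and rejoin the two cycles with a transposition.
\end{proof}

\section{Realizing a passport by an indecomposable polynomial}\label{sec:indec}

This section proves Theorem \ref{thm:indec}. Here first is an example. For the passport $(3,2^2,1^3),\,(4,3,1^3)$ of degree $10$, we will use the following tree.

\begin{center}
\begin{tikzpicture}[scale=.85]
\draw (0,0)--(4,0) (0,0)--(-1,1)--(-1,1.9) (0,0)--(0,1)--(0,1.9) (0,0)--(1,1)
 (2,0)--(2,1) (4,0)--(3.4,1) (4,0)--(4.6,1);
\foreach \p in {(2,0),(-1,1),(0,1),(1,1),(3.4,1),(4.6,1)} \fill \p circle (2.6pt);
\foreach \p in {(0,0),(4,0),(2,1),(-1,1.9),(0,1.9)} \draw[fill=white] \p circle (2.6pt);
\node at (0,-.4) {$w_1$}; \node at (4,-.4) {$w_2$};
\end{tikzpicture}
\end{center}

\noindent
The inner white vertices lie on a horizontal path, and everything else hangs above it. A polynomial that folds a piece of this path in half exchanges the two sides of that piece, so nothing can hang there. We also sort the vertices by degree, which prevents a pattern from repeating. These two features will rule out every quotient.

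\smallskip
\noindent{\bf Combs.}
Let $(\alpha,\beta)$ be a passport, named so that $\beta$ has no more parts greater than $1$ than $\alpha$ does. Let $a_1\ge a_2\ge\cdots$ be the parts of $\alpha$, and let $b_1\ge\dots\ge b_t$ be the parts of $\beta$ that exceed $1$. Place white vertices $w_1,\dots,w_t$ of degrees $b_1,\dots,b_t$ on a horizontal line, from left to right. For $i<t$, join $w_i$ to $w_{i+1}$ through a black vertex of degree $a_i$. This path is the \emph{spine}. All other edges at vertices of the spine point upward. Those at white vertices are the \emph{teeth}, and we order them from left to right.

There are $v(\beta)-t+2=\ell(\alpha)-(t-1)$ teeth. Put the remaining black vertices at their ends, and complete all black vertices with white leaves. The result is a tree of type $(\alpha,\beta)$, which we call a \emph{comb}. The comb is \emph{sorted} if the degrees at the ends of the teeth are nonincreasing from left to right. An edge of a comb lies on the spine exactly when there is an inner white vertex on each side of its midpoint.

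Suppose that a comb $T$ has a quotient $B\colon T\to T'$. If we cut an edge at a vertex $w$ of $T'$ at its midpoint, the piece not containing $w$ is a \emph{branch at $w$}. Let $K$ be a component of the preimage of a branch. If $B|_K$ has degree $k$, then $K$ contains $k$ preimages of the midpoint, which we call its \emph{exits}.

\begin{lemma}\label{lem:fold}
Let $S$ be a branch at an inner white vertex of $T'$, and let $K$ be a component of $B^{-1}(S)$ of degree $k\ge2$. Then $k=2$, and $K$ is an arc in the spine all of whose vertices have degree $2$. The branch $S$ is an arc, and the critical point in $K$ lies over its leaf.
\end{lemma}

\begin{proof}
Just beyond each exit of $K$ there is an inner white vertex of $T$. Since $k\ge2$, every exit lies on the spine. The spine is a path, so $k=2$. The deck involution of $B$ near $K$ preserves orientation and swaps the exits. It therefore reverses the arc between them and exchanges its two sides. No edge hangs below the arc, so none hangs above it. Thus $K$ is this arc, and $S$ is its quotient by the involution.
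\end{proof}

\begin{prop}\label{prop:comb}
If neither $\alpha$ nor $\beta$ is divisible and some part exceeds $2$, then the sorted comb has a primitive group.
\end{prop}

\begin{proof}
Suppose that the sorted comb $T$ has a quotient $B\colon T\to T'$, where $\deg B\ge2$ and $T'$ has at least two edges. If $T'$ were a star, the degree of its center would divide every part of $\alpha$ or of $\beta$. So $T'$ is not a star, and it has an inner white vertex.

\medskip
\noindent{\bf Case 1: $T'$ has at least two inner white vertices.}
By Lemma \ref{lem:fold}, every critical point of $B$ is simple and every critical value is a leaf. Moreover, each branch at an inner white vertex that contains a critical value is an arc.

Let $z$ be a critical value, and let $w^*$ be an inner white vertex farthest from $z$. The branch at $w^*$ containing $z$ is an arc. It contains all the other inner white vertices; let $w$ be one of them. A second critical value would lie beyond $w^*$, so the branch at $w$ containing $w^*$ would also be an arc. Then $T'$ would be a path, and all degrees in $T$ would be at most $2$.

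Hence $z$ is the only critical value, $\deg B=2$, and $T$ consists of two copies of $T'$ glued at $z$. The spine joins the two copies of $w^*$, so $b_1=b_t$. Its other vertices have degree $2$, and some of them are white. Since the $a_i$ and $b_i$ are sorted, $a_1=b_1=2$. This is a contradiction.

\medskip
\noindent{\bf Case 2: $T'$ has exactly one inner white vertex $w$.}
Let $m$ be its degree, and call the branches at $w$ \emph{arms}. An arm consists of a black vertex and possibly some white leaves. A component of degree one over an arm is attached by a tooth. Every other component is an arc in the spine, as in Lemma \ref{lem:fold}. In particular, $w_1$ and $w_t$ lie over $w$.

If $t=1$, the black degrees around $w_1$ repeat $\deg B$ times. They are sorted, so they are all equal. Then $\alpha$ is divisible or has index zero, which is impossible.

So $t\ge2$, and $a_1=2$ because the first black vertex of the spine lies in one of the arcs. Call an arm or a tooth \emph{long} or \emph{short} according as its black vertex has degree $2$ or $1$. A tooth is long exactly when it lies over a long arm. There is a long arm, because $T'$ is not a star. There is a short tooth, and hence a short arm, because $\alpha$ is not divisible. All long teeth precede all short teeth.

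If $m=2$, the $b_1-1$ teeth at $w_1$ are alternately long and short, and $b_1$ is even. This forces $b_1=2$, so no part exceeds $2$, a contradiction.

If $m\ge3$, then $b_t\ge3$, so no white vertex of $T$ has degree $2$. A folded long arm would produce such a vertex. Hence every edge of the spine lies over a short arm. It follows that $w_t$ has a long tooth, so all the teeth at $w_1$ are long. Thus exactly one edge at $w_1$ lies over a short arm. This means that $T'$ has exactly one short arm and that $b_1=m$. Each $w_i$ lies over $w$, since it has degree at least $3$, and so each has degree $m$. Therefore each $w_i$ has exactly one edge over the short arm, and that edge is on the spine. There are then no short teeth, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:indec}]
The conditions are necessary, by the introduction and because Chebyshev polynomials of composite degree are decomposable. For $r=2$ they are sufficient by Proposition \ref{prop:comb}, since a polynomial of prime degree is indecomposable.

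Let $r\ge3$, and let $\alpha,\beta$ be two partitions of smallest index. Then $v(\alpha)+v(\beta)\le n-2$. A partition with no part $1$ has index at least $n/2$, and a passport cannot contain two partitions of such an index. So $\alpha$ and $\beta$ both have a part $1$. By Lemma \ref{lem:merge}(a), we can merge them into a partition that has a part $1$ and a part greater than $2$. The new passport has no divisible partition and is not the Chebyshev passport. The result follows by induction on $r$.
\end{proof}

\section{Polynomials with alternating or symmetric monodromy}\label{sec:poly}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Passports as in (i) and (ii) have no full realization, and the Chebyshev passport of degree $3$ has group $S_3$. By Theorem \ref{thm:indec} and M\"uller's theorem, it remains only to examine the passports in Table \ref{tab:muller}.

\medskip
\noindent{\bf The starred passports.}
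A tree with a nontrivial symmetry is not full, since its group has a nontrivial centralizer. Inverting $x$ or $y$ does not change the group, so mirror images have the same group. In the first four cases below, we color the partition with parts at most $2$ black. We call an edge at an inner white vertex \emph{long} if it leads through a black vertex to a white leaf.

In degree $6$, there is one inner white vertex, of degree $4$, with two long edges. They are adjacent or opposite. The second tree is symmetric, so the first must be the one with group $\PGL_2(5)$.

For the passports $(3^2,1),\,(2^2,1^3)$ and $(3^2,1^2),\,(2^3,1^2)$ and $(3^2,1^3),\,(2^4,1)$, two white vertices of degree $3$ are joined through a black vertex. Of their other four edges, respectively one, two and three are long. In degrees $7$ and $9$ this gives two trees, which are mirror images, so both have the group in the table. In degree $8$ it gives four trees, two of which are symmetric. The other two are given on $\mathbb P^1(\mathbb F_7)$ by $y(z)=2z$ together with
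\[
x(z)=\frac{z+1}{z-1}=(\infty\;1)(0\;6)(2\;3)
\quad\text{or}\quad
x(z)=\frac{z+3}{z-1}=(\infty\;1)(0\;4)(2\;5).
\]
Their groups lie in $\PGL_2(7)$.

For $(3^2,1^3),\,(3^2,1^3)$, the four inner vertices form a path. The tree is determined by the cyclic orders at the two middle vertices, one of which is black and one white. Any two such trees are related by inverting $x$, $y$ or both. So they all have group $\PGaL_2(8)$.

\medskip
\noindent{\bf Unstarred passports with two partitions.}
Let $\alpha$ be the partition with parts at most $2$. A comb is determined by which of its teeth are long, and Table \ref{tab:words} specifies one for each passport. In composite degree it is the sorted comb, so in every case its group is primitive. The table also gives the cycle type of one word in $x$ and $y$.

\begin{table}[ht]
\small
\[
\begin{array}{r|l|l|l|l}
n&\beta&\text{long teeth}&\text{word}&\text{cycle type}\\ \hline
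7&(4,2,1)&4&xy^2&(3,2^2)\\
10&(4^2,1^2)&1,2&xy^2&(5,3,2)\\
11&(3^3,1^2)&1,3&xyxy^{-1}&(7,3,1)\\
11&(4^2,1^3)&1,2,3&xy^2&(5,4,2)\\
13&(3^4,1)&1&xyxy^{-1}&(4,3^2,2,1)\\
13&(4^2,2^2,1)&1&xy^2&(4,3^2,2,1)\\
13&(6,3,2,1^2)&1,4&xy^3&(4,3^2,2,1)\\
15&(4^2,2^2,1^3)&1,2,3&xy^2&(5,4,3,2,1)\\
15&(4^3,2,1)&1&xy^2&(4^2,3^2,1)\\
15&(6,3^2,2,1)&1&xy^3&(3^3,2^2,1^2)\\
21&(4^4,2,1^3)&1,2,3&xy^2&(5,4^3,3,1)\\
23&(4^4,2^2,1^3)&1,2,3&xy^2&(5,4^3,3,2,1)\\
31&(4^4,2^6,1^3)&1,2,3&xy^2&(5,4^3,3,2^5,1)
\end{array}
\]
\caption{Combs for the unstarred passports. Teeth are numbered from the left.}
\label{tab:words}
\end{table}

Each word is a product of two involutions whose orbits are paths, and it acts as a single cycle on each path. This makes the table easy to check. For $n=10$, for instance, let $p,q$ be the edges of the spine. Then
\[
y=(1\;2\;3\;p)(q\;4\;5\;6),\qquad x=(p\;q)(1\;1')(2\;2'),
\]
and the orbits of $\langle x,y^2\rangle$ are $\{1',1,3\}$, $\{2',2,p,q,5\}$ and $\{4,6\}$.

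In eight of the rows, a power of the word is a $3$-cycle or a $5$-cycle, and Jones's theorem applies. In the other five rows $n$ is $13$ or $15$, and a nontrivial power fixes at least $9$ points. A nontrivial element of $\PGL_3(3)$ fixes at most $5$ points, and one of $\PGL_4(2)$ fixes at most $7$. So these groups contain $A_n$ by M\"uller's theorem.

\medskip
\noindent{\bf Passports with three partitions.}
Merge two partitions of smallest index, as in the proof of Lemma \ref{lem:merge}(a). In degrees $7$, $13$ and $15$ this gives $(5,1^2)$, $(9,1^4)$ and $(9,1^6)$. The resulting passports satisfy the conditions of Theorem \ref{thm:indec} and are not in Table \ref{tab:muller}. They therefore have full realizations.
\end{proof}

\section{Completing maps}\label{sec:complete}

To prescribe the short cycles of $xy$, we start with a small map that has the desired faces and put everything else into a single face. We use one move repeatedly. Let $u$ be a vertex on a face $F$, and let $u',u''$ be vertices of the other color on $F$, possibly equal. Draw an edge $uu'$ across $F$. It divides $F$ into two faces, both of which meet $u$, and at least one of which meets $u''$. Now join a corner of $u''$ in one of them to a corner of $u$ in the other, through a new handle. The two faces merge again. The resulting face meets all the vertices of $F$, and no other face has changed. We call this \emph{adding a fork} at $u$.

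Let $(\alpha,\beta)$ be a datum and let $M_0$ be a map. Suppose that distinct parts of $\alpha$ are assigned to the black vertices of $M_0$, and distinct parts of $\beta$ to the white vertices, with each part at least the degree of its vertex. A vertex is \emph{open} if its part exceeds its degree.

\begin{lemma}\label{lem:complete}
Suppose that $M_0$ has at most $n-3$ edges, and that $e(\alpha,\beta)-e(M_0)=2j$ for an integer $j\ge0$. Suppose that there is at least one open vertex, that there are at most two of each color, and that they all lie on a face $F$. Then $M_0$ extends to a map of type $(\alpha,\beta)$, in which each vertex has its assigned degree, whose faces are the faces of $M_0$ other than $F$ together with exactly one more.
\end{lemma}

\begin{proof}
Regard the unassigned parts as \emph{missing} vertices, and let $m_\bullet$ and $m_\circ$ be the numbers of black and white ones. The \emph{spare} of a vertex of $M_0$ is its part minus its degree. The spare of a missing vertex is its part minus $1$. We have to add $m_\bullet+m_\circ+2j$ edges, so
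\begin{equation}\label{eq:spare}
\sum\text{black spares}=m_\circ+2j,\qquad
\sum\text{white spares}=m_\bullet+2j.
\end{equation}
Let $\sigma$ be the total spare of the open vertices. Adding these equations gives
\begin{equation}\label{eq:stubs}
\sigma+\sum_{u\text{ missing}}(\operatorname{spare}(u)-1)=4j.
\end{equation}

\noindent{\bf No vertex is missing.}
Here $2j\ge4$. If the spares of one color are all even, we add $j$ forks at vertices of that color. Otherwise each color has two odd spares, and one of the black spares is at least $3$. Add a fork from that vertex to the two open white vertices. The white spares are now even, and we continue as before.

\medskip
\noindent{\bf Some vertex is missing.}
In this case we do not need the bound on the number of edges, and we use induction on $j$. The new face will meet all the new vertices and all the vertices of $F$.

Let $j=0$. As long as possible, attach a missing vertex of positive spare by one edge, inside $F$, to an open vertex of the other color. There is always an open vertex after such a step. Suppose that we stop while a vertex of positive spare is still missing, say a white one. Then no black vertex is open, so some white vertex is, and so no missing black vertex has positive spare. The black spares then add up to zero, which contradicts \eqref{eq:spare}. So only leaves remain missing. By \eqref{eq:spare} they exactly fill the open places.

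Let $j\ge1$, and suppose that some vertex $u$ has spare at least $2$. Choose $u$ to be missing if possible, and say that it is white. Lower its part by $2$, and lower the black parts by a total of $2$, keeping all spares nonnegative. We claim that this can be done so that some vertex stays open.
\begin{itemize}
\item If $m_\circ=0$, then $m_\bullet\ge1$. By \eqref{eq:spare} the open white vertices have total spare at least $3$, so one stays open.
\item If $m_\circ\ge1$ and some black vertex is open, we can keep it open, since the black spares add up to at least $3$.
\item If all open vertices are white and $u$ is missing, they are unaffected. If they are all white and $u$ is not missing, then $\sigma\ge4$ by \eqref{eq:stubs}, so one stays open.
\end{itemize}
Now apply the inductive hypothesis to the lowered parts, and restore them by adding a fork at $u$.

Finally, let $j\ge1$ and suppose that all spares are at most $1$. Then $\sigma\le4$. By \eqref{eq:stubs}, $j=1$, there are two open vertices of each color, and every missing vertex has part $2$. By \eqref{eq:spare}, $m_\bullet=m_\circ\ge1$. Choose a corner of $F$ at each open vertex, and number these four corners in order around $F$. Join the first to the third and the second to the fourth by two paths that use up the missing vertices. This is possible whether or not the colors of the corners alternate. The first path divides $F$ in two, and the second merges the pieces.
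\end{proof}

\section{Pairs of positive excess}\label{sec:pairs}

\begin{lemma}\label{lem:group}
Let $n\ge13$. A primitive subgroup $G$ of $S_n$ that contains an element $c$ of type $(n-3,2,1)$ contains $A_n$.
\end{lemma}

\begin{proof}
If $n$ is even, then $c^{n-3}$ is a transposition. So let $n$ be odd. Let $f$ be the fixed point of $c$, and let $(i\;j)$ be its $2$-cycle. If $G$ is not $2$-transitive, then the stabilizer of $f$ has orbits of lengths $1$, $2$ and $n-3$. Then $G$ preserves a graph of valence $2$, which is connected by primitivity. But no symmetry of an $n$-gon has the type of $c$. Hence $G$ is $2$-transitive.

The triples containing $\{i,j\}$ form two orbits under $c$, one of which consists of $\{f,i,j\}$ alone. So either $G$ is transitive on unordered triples, or the images of $\{f,i,j\}$ form a Steiner triple system.

Consider the first case. A $3$-homogeneous group of odd degree $n\ge13$ either contains $A_n$, or is $M_{23}$, or lies in $\PGaL_2(2^k)$ with $n=2^k+1$; see \cite{Ka} and \cite[Chapter 7]{Cam}. The group $M_{23}$ has no element of order $20$. In $\PGaL_2(2^k)$ the pointwise stabilizer of three points has order $k$, whereas $c^2$ fixes three points and has order $2^{k-1}-1>k$. So $G$ contains $A_n$.

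In the second case we use the theorem of Key and Shult \cite{KS}: a Steiner triple system with a $2$-transitive group is a projective space over $\mathbb F_2$ or an affine space over $\mathbb F_3$. In the affine case take $f$ as the origin. In either case $c$ is a linear map of a vector space $W$. It preserves the subspace $U$ spanned by $f,i,j$, and it is transitive on $W\setminus U$. Since $n\ge13$, we have $\dim W/U\ge2$. The characteristic polynomial of $c$ on $W/U$ is irreducible, while on $U$ it is a product of linear factors. So $U$ has a $c$-invariant complement. This contradicts transitivity on $W\setminus U$.
\end{proof}

In a map whose product has type $(n-3,2,1)$, we call the faces with two and four sides the \emph{short faces}.

\begin{lemma}\label{lem:block}
Let $M$ be a map with $n\ge13$ edges whose product has type $(n-3,2,1)$, and suppose that its group is imprimitive. Then $M$ is a three-sheeted cover of a map $M'$, and the short faces form the preimage of a two-sided face $F'$. Moreover,
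\begin{itemize}
\item[(a)] no edge of $M$ has both of its sides on short faces;
\item[(b)] the degrees of the white vertices on the short faces add up to three times the degree of the white vertex of $F'$.
\end{itemize}
\end{lemma}

\begin{proof}
In a nontrivial block system, the block containing the fixed point of $xy$ is a union of cycles of $xy$ and has at most $n/2$ elements. So it is the union of the two short cycles. This gives $M'$ and $F'$. If (a) failed, both sides of $F'$ would lie on one edge, that edge would be all of $M'$, and $n$ would be $3$. The white vertices in (b) are exactly the preimages of the white vertex of $F'$, which proves (b).
\end{proof}

\begin{prop}\label{prop:pairs}
Let $(\alpha,\beta)$ be a datum of degree $n\ge13$ and excess $e\ge1$ that is not of the form {\rm(ii)} or {\rm(iii)} in Theorem \ref{thm:main}. Then it has a full realization.
\end{prop}

\begin{proof}
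A transitive group that contains a cycle of length $k>n/2$, with $k$ prime to $n$, is primitive. Indeed, the support of a cycle either lies in a block or is a union of blocks.

\medskip
\noindent{\bf Odd excess.}
Since $n\ge13$, at least three positive integers below $n/2$ are prime to $n$. Let $a$ be the second smallest. Then $a>1$ and $n-2a>2$. The Baroni--Petronio theorem gives a transitive realization whose product has type $(a,n-a)$. Powers of the product give an $(n-a)$-cycle and an $a$-cycle. The group is therefore primitive, and it contains $A_n$ by Jones's theorem.

\medskip
\noindent{\bf Even excess.}
Now let $e\ge2$ be even. Let $a_1\ge a_2\ge\cdots$ and $b_1\ge b_2\ge\cdots$ be the parts of $\alpha$ and $\beta$. We have
\begin{equation}\label{eq:curv}
\sum_i(a_i-2)+\sum_i(b_i-2)=2(e-1)\ge2 .
\end{equation}
With one exception, we will construct a map $M$ whose product has type $(n-3,2,1)$ and which contradicts a conclusion of Lemma \ref{lem:block}. Its group is then primitive, and it contains $A_n$ by Lemma \ref{lem:group}.

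Usually we give only a plane map $M_0$ of excess $2$ whose bounded faces have two and four sides. It will have at most $8$ edges and will satisfy the hypotheses of Lemma \ref{lem:complete}, with $F$ the outer face. Then $M$ is its completion. We write $u_i$ and $w_i$ for the vertices that are assigned the parts $a_i$ and $b_i$.

\medskip
\noindent{\bf Case 1: one partition has no part greater than $2$.}
Let it be $\alpha$. A \emph{link} is a path of two edges through a black vertex of degree $2$, and a \emph{loop} is a link whose ends coincide. The number of parts of $\alpha$ equal to $2$ is $v(\alpha)=e+\ell(\beta)-1\ge\ell(\beta)+1$, which is enough for each construction below. By \eqref{eq:curv}, $b_1\ge3$.

If $b_1\ge5$, let $M_0$ consist of two nested loops at $w_1$. The vertex $w_1$ is open. The short faces share an edge, contrary to Lemma \ref{lem:block}(a).

If $b_1=4$, then $b_2\ge3$. Otherwise \eqref{eq:curv} would show that all the other parts equal $2$, which is the excluded datum (iii). Let $M_0$ consist of a loop at $w_1$ and, beside it, two parallel links from $w_1$ to $w_2$. The vertex $w_2$ is open. The sum in Lemma \ref{lem:block}(b) is $7$ or $8$, which is not a multiple of $3$.

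If $b_1=3$, then $b_2=3$ by \eqref{eq:curv}. Suppose first that no other part is $3$. Then all the other parts equal $2$. Draw a loop at $w_1$ and two parallel links from $w_2$ to $w_3$. Join $w_1$ to $w_2$, in the outer region, by a path through all the remaining vertices. This is $M$, and the sum in Lemma \ref{lem:block}(b) is $8$.

Suppose instead that $b_3=3$. Let $M_0$ consist of a loop at $w_1$, a link from $w_1$ to $w_2$, and two parallel links from $w_2$ to $w_3$. The vertex $w_3$ is open. If $M$ were imprimitive, the white vertex of $F'$ would have degree $3$. Two of its edges would bound $F'$ and end at a black vertex of degree $2$. Both edges of the link from $w_1$ to $w_2$ would lie over its third edge, which would therefore end at a leaf. Then $M'$ would have three edges, and $n$ would be $9$.

\medskip
\noindent{\bf Case 2: $a_1,b_1\ge3$, and each partition has at least two parts greater than $1$.}
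Let $M_0$ be the quadrilateral $u_1w_1u_2w_2$ with the edge $u_1w_1$ doubled. The short faces share an edge, contrary to Lemma \ref{lem:block}(a). Some vertex is open unless $a_1=b_1=3$ and $a_2=b_2=2$.

In that event \eqref{eq:curv} shows that all parts except $a_1$ and $b_1$ equal $2$. Draw a cycle of two edges through $w_1$ and a disjoint cycle of four edges through $u_1$. Join $w_1$ to $u_1$, in the outer region, by a path through all the remaining vertices. This is $M$, and the sum in Lemma \ref{lem:block}(b) is $7$.

\medskip
\noindent{\bf Case 3: $a_1,b_1\ge3$, and one partition has only one part greater than $1$.}
Let it be $\beta=(b,1^{n-b})$. Then $b=\ell(\alpha)+e$.

Suppose that $b<n$, so that a white leaf is available. If $a_1\ge4$, join $u_1$ to $w_1$ by three parallel edges, and attach a white leaf to $u_1$ inside one of the two bounded faces. Some vertex is open, since $a_1=4$ and $b=3$ would give $n=4$. If $a_1=3$, then $b\ge n/3+2>4$. Also $a_2\ge2$, since otherwise $b\ge n$. Join each of $u_1$ and $u_2$ to $w_1$ by two parallel edges, side by side, and attach a white leaf to $u_1$ between its two edges. The vertex $w_1$ is open. In both constructions the edge at the leaf contradicts Lemma \ref{lem:block}(a).

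The remaining possibility, $b=n$, is the exception mentioned above. Here $v(\alpha)=e$. Choose a prime $p$ with $n/2<p\le n-3$, which exists for all $n\ge8$. By the Edmonds--Kulkarni--Stong theorem, there are $x$ of type $\alpha$ and $z$ of type $(p,n-p-1,1)$ such that $y=xz$ is an $n$-cycle. The group $\langle x,y\rangle$ is transitive and contains a $p$-cycle. So it is primitive, and it contains $A_n$ by Jones's theorem.
\end{proof}

\section{Classification of data with a full realization}\label{sec:class}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first prove necessity. The inequality $e(\Lambda)\ge0$ and the families (i) and (ii) were treated in the introduction.

A transitive realization of (iii) is a map that consists of two closed paths, each with an even number of edges, based at the vertex of degree $4$. Suppose that each path leaves and returns along adjacent edges there. Then the edges can be colored in two colors so that both generators exchange the colors, and the group is imprimitive. Otherwise each path uses opposite edges. Then the involution that reverses both paths commutes with both generators. Neither kind of group contains $A_n$.

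In a transitive realization of (iv), let $x_1,x_2$ be the fixed-point-free involutions and let $x_3=(i\;j)$. The transpositions of $x_1$ and $x_2$ are the edges of a graph that is a union of even cycles. Unless $i$ and $j$ are at odd distance on the same cycle, we can color the points alternately along each cycle so that $i$ and $j$ have the same color. The colors are then blocks. In the remaining case there is only one cycle, by transitivity. Its reflection that exchanges $i$ and $j$ commutes with all three generators. Again the group does not contain $A_n$.

We now prove sufficiency. Let $\Lambda$ have nonnegative excess and belong to none of the families (i)--(iv). If $e(\Lambda)=0$, apply Theorem \ref{thm:poly}. For $e(\Lambda)\ge1$ we use induction on $r$, the case $r=2$ being Proposition \ref{prop:pairs}. Let $r\ge3$. Use Lemma \ref{lem:merge} to merge two partitions $\alpha,\beta$ of smallest index into a partition $\gamma$, and call the new datum $\Lambda'$. It suffices to show that $\Lambda'$ has positive excess and is not of the form (ii), (iii) or (iv).

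If $v(\alpha)+v(\beta)\ge n-1$, then every other partition of $\Lambda$ has index at least $6$, and $v(\gamma)\ge n-2$. So $e(\Lambda')\ge5$. The data in (ii)--(iv) have excess at most $2$.

If $v(\alpha)+v(\beta)\le n-2$, then $e(\Lambda')=e(\Lambda)$, and $\gamma$ has a part greater than $2$. This rules out (ii) and (iv). Suppose that $\Lambda'$ is (iii). Then $\gamma=(4,2^{n/2-2})$, and the third partition of $\Lambda$ is $(2^{n/2})$. Since $\gamma$ has no part $1$, one of $\alpha,\beta$ has none; say it is $\alpha$. Its index is at least $n/2$, and it is at most $n/2$ by the choice of $\alpha$ and $\beta$. So $\alpha=(2^{n/2})$ and $v(\beta)=1$. Then $\Lambda$ is (iv), contrary to assumption.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
One permutation never suffices. Apply Theorem \ref{thm:main} to $r\ge2$ copies of the cycle type of $x$. The excess is nonnegative exactly when $rv\ge n-1$. Families (iii) and (iv) contain unequal partitions. Family (i) cannot occur, because a divisible partition has index at least $n/2$. Family (ii) occurs exactly when $x$ is an involution and $r=2$.
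\end{proof}

\end{document}
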